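\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\F{{\mathcal{F}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\ep{{\varepsilon}}

\title[Modified wave operators by relative energy]{A short construction of large-data modified wave operators for the one-dimensional defocusing NLS with subcritical long-range nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawamoto and Mizutani recently constructed modified wave operators, for scattering data of arbitrary size, for the one-dimensional defocusing nonlinear Schr\"odinger equation with the nonlinearity $|u|^{2\sigma}u$, $\frac{2}{\sqrt7}<\sigma<1$. We give a short and elementary proof of their theorem. The distance between a solution and the asymptotic profile is read off from the exact energy law of the nonlinear equation, so that no corrected approximate solution has to be constructed or estimated. A single difference estimate then gives both the convergence of the approximating solutions and uniqueness. The argument also yields a faster decay rate, and it covers data in $\F H^2$ throughout the range of $\sigma$.
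\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the final state problem for the nonlinear Schr\"odinger equation (NLS)
\begin{align}
\label{NLS}
i\partial_tu+\frac12\Delta u=\lambda|u|^{2\sigma}u,\quad x\in\R,\quad t\in\R,
\end{align}
where $\lambda>0$ and $1/2<\sigma<1$. Our purpose is to give a simple proof of the theorem of Kawamoto--Mizutani \cite{KaMi2} on the existence of modified wave operators for large data.

For $\sigma\le1$ the nonlinearity is of long range, and non-trivial solutions are not asymptotically free (\cite{Barab}). Given a scattering datum $u_+$, one looks instead for a solution which, as $t\to+\infty$, approaches the profile
\begin{align*}
u_{\mathrm p}(t,x)=(it)^{-\frac12}e^{\frac{ix^2}{2t}}\,\widehat{u_+}\Big(\frac xt\Big)\exp\Big(-\frac{i\lambda t^{1-\sigma}}{1-\sigma}\Big|\widehat{u_+}\Big(\frac xt\Big)\Big|^{2\sigma}\Big).
\end{align*}
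When this solution exists and is unique, the map $u_+\mapsto u(0)$ is the modified wave operator. The data are taken from the weighted spaces $\F H^\nu=\{h\ |\ \widehat h\in H^\nu(\R)\}$.

Let us recall what is known. For the critical power $\sigma=1/d$ in dimension $d\le3$ the phase correction is logarithmic, and modified wave operators for small data go back to Ozawa \cite{Ozawa} and Ginibre--Ozawa \cite{GiOz}; see also Hayashi--Naumkin \cite{HaNa}. For the one-dimensional cubic equation, large analytic data were treated by Ginibre--Velo \cite{GiVe2}, and large data in $\F H^{\nu}$, $\nu>1$, by Kawamoto--Mizutani \cite{KaMi1} in the defocusing case. Shen--Wu \cite{ShWu2} have since solved the critical large-data problem for $d\le3$ and both signs of $\lambda$.

Below the critical power the phase grows polynomially, and fewer results are available. For the Cauchy problem, Hayashi--Kaikina--Naumkin \cite{HKN} obtained modified scattering for small, analytic, non-vanishing data, and Miyazaki \cite{Miyazaki} for small data in $\F H^2$ when $4/5<\sigma<1$. For the final state problem, Shen--Wu \cite{ShWu1} covered all subcritical powers for small, analytic, non-vanishing data. Large data in $\F H^\nu$ were treated in \cite{KaMi2} for $2/\sqrt7<\sigma<1$, and we know of no other proof of that result.

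The proof in \cite{KaMi2} linearizes the equation around the profile and estimates the propagator of the linearized system in a modified energy. Its longest step is the estimate of the error terms produced by a corrected profile, which uses commutator expansions together with fractional Leibniz and chain rules. The solution is then obtained by weak compactness, and a second round of nonlinear estimates gives uniqueness. Here the a priori bound is obtained from the energy law of the nonlinear equation itself, and the propagator, the correction and its error terms disappear. We linearize only once, to compare two exact solutions. That comparison also replaces the compactness argument.

\subsection{Main result}
By a \emph{global solution} we mean a function $u\in C(\R,L^2)$ with $e^{-it\Delta/2}u\in C(\R,\F H^1)$ which satisfies the Duhamel formula for \eqref{NLS}. For $t\ge1$ and $\delta\ge0$, set
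\begin{align*}
\mathcal E_\delta[u](t)&=\|xe^{-it\Delta/2}(u-u_{\mathrm p})(t)\|_{L^2}+t^{\frac{\sigma-\delta}2}\|(u-u_{\mathrm p})(t)\|_{L^2}\\
&\quad+t^{\frac{3-\sigma}2}\Big\|\Big|\widehat{u_+}\Big(\frac xt\Big)\Big|^{\sigma-1}\Re\big[\overline{u_{\mathrm p}}(u-u_{\mathrm p})\big](t)\Big\|_{L^2},
\end{align*}
where the last function is taken to be zero wherever $u_{\mathrm p}$ vanishes.

\begin{theorem}
\label{theorem_1}
Let $\lambda>0$, $\frac2{\sqrt7}<\sigma<1$ and $1<\nu\le2$, and suppose that
\begin{align}
\label{alpha}
\alpha:=\frac{(\nu+1)\sigma}{2}-1\ >\ \alpha_*:=\max\Big\{0,\ \frac1\sigma-1-\frac\sigma4\Big\}.
\end{align}
Then for every $u_+\in\F H^\nu$ there is a global solution $u$ of \eqref{NLS} such that
$$
\mathcal E_0[u](t)\lesssim t^{-\alpha},\quad t\ge1.
$$
If $\widetilde u$ is a global solution with $\mathcal E_0[\widetilde u](t)\lesssim t^{-\kappa}$ for some $\kappa>\alpha_*$, then $\widetilde u=u$.
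\end{theorem}

This contains the main theorem of \cite{KaMi2}, which reads as follows.

\begin{corollary}[{\cite[Theorem 1.1]{KaMi2}}]
\label{corollary_1}
Let $\lambda>0$, $\frac2{\sqrt7}<\sigma<1$ and $\nu_*<\nu<\frac{\sigma}{\sigma-1/2}$, where, with $\sigma_1=\frac{2+4\sqrt3}{11}$,
$$
\nu_*=\begin{cases}
\frac{4-3\sigma^2}{2\sigma(2\sigma-1)}&\text{if }\ \sigma\le\sigma_1,\\
2&\text{if }\ \sigma_1\le\sigma\le\frac67,\\
\frac{4-3\sigma}{2\sigma-1}&\text{if }\ \sigma\ge\frac67,
\end{cases}
\qquad
\beta=\begin{cases}
\nu(\sigma-\frac12)+\frac{3\sigma}2-2&\text{if }\ \nu<2,\\
\nu(\sigma-\frac12)+\frac\sigma2-1&\text{if }\ \nu\ge2.
\end{cases}
$$
For every $u_+\in\F H^\nu$, exactly one global solution $u$ satisfies $\mathcal E_\delta[u](t)\lesssim t^{-\beta+\delta}$, $t\ge1$, for all $\delta>0$. In particular, $u_+\mapsto u(0)$ defines a modified wave operator $\F H^\nu\to\F H^1$.
\end{corollary}

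\begin{proof}
Define $\alpha$ with $\min\{\nu,2\}$ in place of $\nu$. Since $\mathcal E_\delta\le\mathcal E_0\le t^{\delta/2}\mathcal E_\delta$, both existence and uniqueness follow from Theorem \ref{theorem_1} once we know that $\alpha_*<\beta<\alpha$. Note that $\nu_1:=\frac{4-3\sigma^2}{2\sigma(2\sigma-1)}$ is less than $2$ exactly when $\sigma>\sigma_1$.

If $\nu<2$, then $\sigma>6/7$, so $\alpha_*=0$. The condition $\nu>\nu_*$ says that $\beta>0$, and $\alpha-\beta=(1-\sigma)(1+\nu/2)>0$.

If $\nu\ge2$, then $\beta<3\sigma/2-1=\alpha$. We also have $\nu>\nu_1$, which says that $\beta>1/\sigma-1-\sigma/4$. This gives $\beta>0$ for $\sigma\le4/5$, while $\beta\ge5\sigma/2-2>0$ for $\sigma>4/5$.
\end{proof}

\begin{remark}
Condition \eqref{alpha} is equivalent to $\nu>\max\{\frac2\sigma-1,\frac2{\sigma^2}-\frac32\}$. Hence $\nu=2$ is admissible for every $\sigma\in(2/\sqrt7,1)$, and in this case $\alpha=3\sigma/2-1$ and $\|u(t)-u_{\mathrm p}(t)\|_{L^2}\lesssim t^{1-2\sigma}$.
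\end{remark}

\subsection{Pseudo-conformal transformation}
We write $\|h\|=\|h\|_{L^2(\R)}$, $h'=\partial_xh$, and use the \emph{real} inner product
$$
\<h,k\>=\Re\int_\R h\overline k\,dx,
$$
which also denotes the pairing between $H^{-1}$ and $H^1$. Thus $\<iVh,h\>=0$ for real-valued $V$. Implicit constants may depend on $\lambda,\sigma,\nu,u_+$, but never on the times $s,\ep$ below. Put
$$
f(z)=|z|^{2\sigma}z,\quad \varphi=\overline{\widehat{u_+}},\quad \Phi=|\varphi|^{2\sigma},\quad\chi=|\varphi|^{\sigma-1}\varphi,\quad g=\lambda s^{\sigma-2},\quad\gamma=\frac{\lambda s^{\sigma-1}}{1-\sigma}.
$$
Since $2\sigma>1$, the function $f$ is $C^2$ in the real sense, $\Phi,\chi^2\in H^1$, and $|\Phi'|\lesssim|\varphi'|$. Moreover, for $0<s\le1$,
\begin{align}
\label{g}
\frac{d\gamma}{ds}=-g,\qquad \frac{dg}{ds}\le-\frac gs,\qquad g\sim\frac\gamma s,\qquad\gamma\gtrsim1.
\end{align}

The only fact about \eqref{NLS} that we take from the literature is the standard Cauchy theory: \emph{if $e^{-it_0\Delta/2}u_0\in\F H^1$, then there is exactly one global solution with $u(t_0)=u_0$.} Existence is Tsutsumi's $L^2$ theorem \cite{Tsutsumi}, together with the usual propagation of $(x+it\partial_x)u\in L^2$ by Strichartz estimates; see \cite{Cazenave}. Uniqueness in this class follows from Gronwall's inequality in $L^2$, because $\|u(t)\|_{L^\infty}^{2\sigma}\lesssim|t|^{-\sigma}$ on bounded intervals.

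For $t>0$ let $s=1/t$, and define $v$ and $a$ by
\begin{align*}
u(t,x)=(it)^{-\frac12}e^{\frac{ix^2}{2t}}\,\overline{v(s,x/t)},\qquad v=e^{i\gamma\Phi}a.
\end{align*}
The first substitution is the pseudo-conformal transformation. It turns \eqref{NLS} into $i\partial_sv+\frac12v''=gf(v)$, and it satisfies $e^{-it\Delta/2}u(t)=e^{-ix^2/(2t)}\F^{-1}\overline{v(s)}$. The second substitution takes $u_{\mathrm p}$ to the time-independent function $\varphi$ and leads to
\begin{align}
\label{NLS_a}
i\partial_sa+\frac12D^2a=g\,(|a|^{2\sigma}-\Phi)a,\qquad D:=e^{-i\gamma\Phi}\partial_xe^{i\gamma\Phi}=\partial_x+i\gamma\Phi'.
\end{align}
Solutions of \eqref{NLS_a} on an interval $I$ are always understood to lie in $C(I,H^1)\cap C^1(I,H^{-1})$. Multiplication by $\Phi$ is bounded on $H^{\pm1}$, so $e^{\pm i\gamma\Phi}$ preserves this class, which therefore corresponds to the class chosen for $u$. A change of variables gives $\mathcal E_0[u](t)=Q[a-\varphi](s)$, where
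\begin{align*}
Q[h](s)=\|Dh\|+s^{-\frac\sigma2}\|h\|+s^{\frac\sigma2-1}\|\Re[\overline\chi h]\|.
\end{align*}
This is a real norm, equivalent to the $H^1$ norm locally uniformly in $s>0$. By the Cauchy theory, a solution given for large $t$ has a unique global extension, and $\mathcal E_0[u]$ is bounded on compact subsets of $[1,\infty)$. Theorem \ref{theorem_1} is thus reduced to the following statement.

\begin{theorem}
\label{theorem_a}
Under the hypotheses of Theorem \ref{theorem_1}, there are $s_0\in(0,1]$ and a solution $a$ of \eqref{NLS_a} on $(0,s_0]$ with $Q[a-\varphi]\lesssim s^\alpha$. Any solution $\widetilde a$ on $(0,s_0]$ with $Q[\widetilde a-\varphi]\lesssim s^\kappa$ for some $\kappa>\alpha_*$ is equal to $a$.
\end{theorem}

The idea is as follows. Equation \eqref{NLS_a} has the energy $\frac12\|Da\|^2+gP(a)$, where
\begin{align}
\label{P}
P(a)=\int_\R\Big(\frac{|a|^{2\sigma+2}-|\varphi|^{2\sigma+2}}{\sigma+1}-\Phi\,(|a|^2-|\varphi|^2)\Big)dx.
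\end{align}
By convexity $P\ge0=P(\varphi)$. As $g$ is positive and decreasing, the singular coefficient contributes a term of good sign to the energy law. We subtract the energy of $\varphi$ from that of $a$. The cross terms contain only first derivatives of $\varphi$, and they are small by duality and the coercivity of $P$. This bounds $a-\varphi$ without any expansion of the nonlinearity in the equation.

Functionals such as \eqref{P} are familiar from the modulated energy method of Brenier \cite{Brenier}, as applied to the semiclassical NLS by Lin--Zhang \cite{LiZh} and Alazard--Carles \cite{AlCa}. Several other ingredients are due to Kawamoto--Mizutani \cite{KaMi1,KaMi2}: the norm $Q$ (up to a factor $s^{\delta/2}$ in the middle term), the absorption of the weighted $L^2$ term by the decrease of $g$, and the approximation by solutions starting at $s=\ep$. They also remove the phase $e^{i\gamma\Phi}$ in their nonlinear estimate. Our difference estimate is a condensed form of their linearized energy estimate and uses the cancellation they found. All of this is proved below.

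\subsection{Organization of the paper}
Section \ref{section_existence} treats existence. Elementary inequalities and the energy identity are collected in Section \ref{subsection_energy}, the a priori bound is proved in Section \ref{subsection_apriori}, and the limit $\ep\to0$ is taken in Section \ref{subsection_limit}. Section \ref{section_uniqueness} contains the difference estimate and the proof of uniqueness.

\section{Proof of Theorem \ref{theorem_a}: Global existence}
\label{section_existence}
For $0<\ep<1$, let $a_\ep$ be the solution of \eqref{NLS_a} on $[\ep,1]$ with $a_\ep(\ep)=\varphi$, given by the Cauchy theory. The main step is the following bound.

\begin{proposition}
\label{proposition_apriori}
There is $s_0\in(0,1]$ such that $Q[a_\ep-\varphi](s)\lesssim s^\alpha$ for $0<\ep\le s\le s_0$.
\end{proposition}

\subsection{Elementary estimates and energy identity}
\label{subsection_energy}
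We use the $s$-dependent norm
$$
\|h\|_X=\|h'\|+s^{-\sigma/2}\|h\|.
$$

\begin{lemma}
\label{lemma_X}
For $0<s\le1$ and $h\in H^1$,
\begin{align}
\label{X_1}
\|h\|_{L^\infty}&\lesssim s^{\sigma/4}\|h\|_X,\\
\label{X_2}
\gamma\big(\|\varphi'h\|+|\<\varphi',h'\>|+|\<\Phi'\varphi,h'\>|\big)&\lesssim s^\alpha\|h\|_X.
\end{align}
\end{lemma}

\begin{proof}
The inequality $\|h\|_{L^\infty}^2\le\|h\|\|h'\|$ gives \eqref{X_1}. Let $\theta=\nu-1\in(0,1]$, so that $\gamma s^{\theta\sigma/2}\sim s^\alpha$. We bound $\|\varphi'h\|$ by $\|\varphi'\|\|h\|_{L^\infty}$ if $\theta\le1/2$, and by $\|\varphi'\|_{L^\infty}\|h\|$ if $\theta>1/2$. In both cases $\|\varphi'h\|\lesssim s^{\theta\sigma/2}\|h\|_X$. Next, Plancherel's theorem and H\"older's inequality give
$$
|\<\psi,h'\>|\le\|\psi\|_{H^\theta}\|h\|^\theta\|h'\|^{1-\theta}\le s^{\theta\sigma/2}\|\psi\|_{H^\theta}\|h\|_X.
$$
This applies to $\psi=\varphi'$. It also applies to $\psi=\Phi'\varphi=\sigma\Phi\varphi'+\sigma\chi^2\overline{\varphi'}$, since multiplication by an $H^1$ function is bounded on $L^2$ and on $H^1$, hence on $H^\theta$.
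\end{proof}

In particular $\|Dh-h'\|\lesssim s^\alpha\|h\|_X$. From now on $s\le s_0$, where $s_0$ is so small that
\begin{align}
\label{equivalence}
Q[h]\sim\|h\|_X+g^{1/2}\|\Re[\overline\chi h]\|,\qquad \|Dh\|+s^{-\sigma/2}\|h\|\sim\|h\|_X.
\end{align}
The next lemma describes what $P$ controls.

\begin{lemma}
\label{lemma_P}
Let $a=\varphi+w\in H^1$ and $m=|a|^{\sigma+1}-|\varphi|^{\sigma+1}$. Then $P(a)\sim\|m\|^2$, and pointwise
\begin{align}
\label{P_1}
|\varphi|\,\big||a|^{2\sigma}-\Phi\big|&\le|\varphi|^\sigma|m|,\\
\label{P_2}
\big||a|^2-|\varphi|^2\big|&\lesssim|\varphi|^{1-\sigma}|m|+|w|^2,\\
\label{P_3}
|\Re[\overline\chi w]|&\lesssim|m|+|w|^{\sigma+1}.
\end{align}
\end{lemma}

\begin{proof}
We show that the integrand of \eqref{P} is comparable to $m^2$, so all the claims are pointwise. They are clear where $\varphi=0$. Elsewhere, by homogeneity and rotation, we may assume $\varphi=1$. Let $r=|a|$. The integrand of \eqref{P} and $m^2$ are continuous functions of $r\ge0$ which are positive for $r\ne1$, vanish exactly to second order at $r=1$, and grow like $r^{2\sigma+2}$. Hence they are comparable. Inequality \eqref{P_1} holds because $2\sigma\le\sigma+1$. For \eqref{P_2}, we have $|r^2-1|\lesssim|m|$ if $r\le2$, and $r^2-1\le3(r-1)^2\le3|w|^2$ if $r\ge2$. Finally, \eqref{P_3} is trivial if $|w|\ge1/2$, and otherwise follows from $m=(\sigma+1)\Re w+O(|w|^2)$.
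\end{proof}

The following identity will be applied both to \eqref{NLS_a} and to the difference of two solutions.

\begin{lemma}
\label{lemma_energy}
Let $N:H^1\to H^1$ be continuous, and let $U:H^1\to\R$ satisfy
\begin{align}
\label{gradient}
U(h+k)-U(h)=2\int_0^1\<N(h+\tau k),k\>\,d\tau,\quad h,k\in H^1.
\end{align}
Let $I\subset(0,1]$ be an interval and $G\in C(I,H^1)$. If $h\in C(I,H^1)\cap C^1(I,H^{-1})$ solves $i\partial_sh+\frac12D^2h=g(N(h)+G)$, then
\begin{align*}
\frac d{ds}\Big(\frac12\|Dh\|^2+gU(h)\Big)=\frac{dg}{ds}U(h)-g\<i\Phi'h+iDG,Dh\>-2g^2\<N(h),iG\>.
\end{align*}
\end{lemma}

\begin{proof}
Write $N=N(h)$. The function $\psi=e^{i\gamma\Phi}h$ satisfies
$$
i\partial_s\psi+\tfrac12\psi''=ge^{i\gamma\Phi}(\Phi h+N+G)\in C(I,H^1),
$$
so $e^{-is\Delta/2}\psi\in C^1(I,H^1)$. Differentiating $\|Dh\|^2=\|\partial_xe^{-is\Delta/2}\psi\|^2$, we find
$$
\frac d{ds}\frac12\|Dh\|^2=-g\<iD(\Phi h+N+G),Dh\>=-g\<i\Phi'h+iDN+iDG,Dh\>.
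$$
Now take $k=h(s+r)-h(s)$ in \eqref{gradient}. As $r\to0$, $N(h+\tau k)\to N$ in $H^1$ uniformly in $\tau$, and $k/r\to\partial_sh$ in $H^{-1}$. Therefore
$$
\frac d{ds}U(h)=2\<N,\partial_sh\>=\<iDN,Dh\>-2g\<N,iG\>.
$$
Multiply this by $g$ and add it to the previous identity. The terms containing $DN$ cancel.
\end{proof}

For $U=P$ and $G=0$, the lemma is the pseudo-conformal law of Ginibre--Velo \cite{GiVe1} combined with the local conservation of mass. To handle the weighted $L^2$ norm we shall use Young's inequality in the form
\begin{align}
\label{Young}
2s^{-\sigma}gA\|h\|-\sigma s^{-\sigma-1}\|h\|^2\le\frac\lambda\sigma\cdot\frac gsA^2,\quad A\ge0.
\end{align}

\subsection{Proof of Proposition \ref{proposition_apriori}}
\label{subsection_apriori}
Write $a=a_\ep=\varphi+w$, $P=P(a)$ and
$$
\rho(s)=\|w\|_X+(gP)^{1/2}.
$$

\emph{Step 1: the relative energy.} Set
$$
I_1=\<i\Phi'a,a'\>-\<i\Phi'\varphi,\varphi'\>,\qquad I_2=\int_\R(\Phi')^2(|a|^2-|\varphi|^2)\,dx.
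$$
Expanding the squares gives
$$
\frac12\|Da\|^2-\frac12\|D\varphi\|^2=\frac12\|w'\|^2+\Lambda,\qquad\Lambda:=\<\varphi',w'\>+\gamma I_1+\frac{\gamma^2}2I_2.
$$
Apply Lemma \ref{lemma_energy} with $U=P$, $N(a)=f(a)-\Phi a$ and $G=0$, and subtract the identity $\frac d{ds}\frac12\|D\varphi\|^2=-g\<i\Phi'\varphi,D\varphi\>$. The result is
\begin{align}
\label{relative}
\frac d{ds}\Big(\frac12\|w'\|^2+gP+\Lambda\Big)=\frac{dg}{ds}P-g(I_1+\gamma I_2).
\end{align}
We claim that
\begin{align}
\label{cross}
|\<\varphi',w'\>|+\gamma|I_1|+\gamma^2|I_2|\lesssim s^\alpha(\rho+\rho^2).
\end{align}
For the first two terms this follows from \eqref{X_2}, since $I_1=\<i\Phi'\varphi,w'\>+\<i\Phi'w,\varphi'+w'\>$. If $\nu\ge5/4$, then $\varphi'\in L^4$, and \eqref{P_2} and \eqref{X_2} give
$$
\gamma^2|I_2|\lesssim\gamma^2P^{1/2}+\gamma^2\|\varphi'w\|^2\lesssim s^{3\sigma/2-1}\rho+s^{2\alpha}\rho^2,
$$
where $3\sigma/2-1\ge\alpha$. If $\nu<5/4$, we use $||a|^2-|\varphi|^2|\lesssim|w|+|w|^2$ and Lemma \ref{lemma_X} to get
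$$
\gamma^2|I_2|\lesssim\gamma^2\|w\|_{L^\infty}+\gamma^2\|\varphi'w\|^2\lesssim\gamma^2s^{\sigma/4}\rho+s^{2\alpha}\rho^2,
$$
where $\gamma^2s^{\sigma/4}\le\gamma^2s^{(\nu-1)\sigma}\sim s^{2\alpha}$. This proves \eqref{cross}.

\emph{Step 2: the $L^2$ norm.} Since $\partial_sw=\partial_sa$, equation \eqref{NLS_a} gives
$$
\frac d{ds}\|w\|^2=-\<iD\varphi,Dw\>-2g\<i(|a|^{2\sigma}-\Phi)\varphi,w\>.
$$
The last term is $O(gP^{1/2}\|w\|)$ by \eqref{P_1}. By \eqref{X_2} and $\|D\varphi\|\lesssim\gamma$,
$$
|\<iD\varphi,Dw\>|\le|\<i\varphi',w'\>|+\gamma|\<\Phi'\varphi,w'\>|+\gamma\|D\varphi\|\|\Phi'w\|\lesssim\gamma s^\alpha\rho.
$$
Using \eqref{Young} and $s^{-\sigma}\gamma\sim s^{-1}$, we obtain a constant $C_1>0$ such that
\begin{align}
\label{mass}
\frac d{ds}\big(s^{-\sigma}\|w\|^2\big)\le C_1\Big(\frac gsP+s^{\alpha-1}\rho\Big).
\end{align}

\emph{Step 3: conclusion.} Let
$$
E=\frac12\|w'\|^2+gP+C_1^{-1}s^{-\sigma}\|w\|^2\sim\rho^2.
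$$
Add $C_1^{-1}$ times \eqref{mass} to \eqref{relative}. By \eqref{g}, the terms containing $P$ on the right have a non-positive sum. Hence \eqref{cross} yields
$$
\frac d{ds}(E+\Lambda)\le Cs^{\alpha-1}(\rho+\rho^2),\qquad|\Lambda|\le Cs^\alpha(\rho+\rho^2).
$$
Both $E$ and $\Lambda$ vanish at $s=\ep$. Integrating, we see that $M(s)=\max_{[\ep,s]}\rho$, which is finite, satisfies $M^2\le C_2s^\alpha(M+M^2)$ with $C_2$ independent of $\ep$ and $s$. Decrease $s_0$ so that $C_2s_0^\alpha\le1/2$. Then
\begin{align}
\label{rho}
\rho(s)\le2C_2s^\alpha,\quad\ep\le s\le s_0.
\end{align}
So far we have used only $\alpha>0$ from \eqref{alpha}. Finally, by \eqref{P_3}, \eqref{X_1} and \eqref{rho},
$$
g^{1/2}\|\Re[\overline\chi w]\|\lesssim\rho+s^{\sigma/2-1}\|w\|_{L^\infty}^\sigma\|w\|\lesssim\big(1+s^{\sigma-1+\sigma(\sigma/4+\alpha)}\big)s^\alpha\lesssim s^\alpha,
$$
because $\alpha>1/\sigma-1-\sigma/4$. The proposition now follows from \eqref{equivalence}.\qed

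\subsection{Passage to the limit}
\label{subsection_limit}
Let $0<\ep'<\ep<s_0$. By Proposition \ref{proposition_apriori}, the difference estimate of Proposition \ref{proposition_difference} below, whose proof uses only Section \ref{subsection_energy}, applies to $a_{\ep'}$ and $a_\ep$ with $\kappa=\alpha$. It gives
$$
Q[a_{\ep'}-a_\ep](s)\lesssim Q[a_{\ep'}-\varphi](\ep)\lesssim\ep^\alpha,\quad\ep\le s\le s_0.
$$
Thus, as $\ep\to0$, $a_\ep$ converges in $C(I,H^1)$ for every compact interval $I\subset(0,s_0]$. By the equation, $\partial_sa_\ep$ converges in $C(I,H^{-1})$. The limit $a$ therefore solves \eqref{NLS_a} on $(0,s_0]$, and it inherits the bound $Q[a-\varphi]\lesssim s^\alpha$.\qed

\section{Proof of Theorem \ref{theorem_a}: Uniqueness}
\label{section_uniqueness}
It remains to compare two solutions which stay close to the profile.

\begin{proposition}
\label{proposition_difference}
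Let $\kappa>\alpha_*$ and $K>0$. If $a_1,a_2$ solve \eqref{NLS_a} on $[\ep,s_0]$ and satisfy $Q[a_j-\varphi]\le Ks^\kappa$ there, then
$$
Q[a_1-a_2](s)\le CQ[a_1-a_2](\ep),\quad\ep\le s\le s_0,
$$
where $C$ may depend on $\kappa$ and $K$, but not on $\ep$.
\end{proposition}

Uniqueness is immediate from this. For $a,\widetilde a$ as in Theorem \ref{theorem_a}, we get $Q[a-\widetilde a](s)\lesssim\ep^{\min\{\alpha,\kappa\}}$ whenever $0<\ep\le s$, and we let $\ep\to0$.

\begin{proof}[Proof of Proposition \ref{proposition_difference}]
Constants may now also depend on $\kappa$ and $K$. The real differential of $f$ is $df(z)h=|z|^{2\sigma}h+2\sigma|z|^{2\sigma-2}\Re[\overline zh]z$. Hence $df(\varphi)=\Phi+L$, where $Lh=2\sigma\chi\Re[\overline\chi h]$, and $W=a_1-a_2$ solves
$$
i\partial_sW+\frac12D^2W=g(LW+G),\qquad G=f(a_1)-f(a_2)-df(\varphi)W\in C([\ep,s_0],H^1).
$$
Put $\omega=s^{\sigma/4+\kappa}$. The assumption $\kappa>\alpha_*$ provides $\eta\in(0,\alpha]$ such that
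\begin{align}
\label{omega}
\gamma\omega\le\gamma\omega^\sigma\lesssim s^\eta.
\end{align}

\emph{Step 1: the remainder.} We show that
\begin{align}
\label{G}
\gamma Q[iG]\lesssim s^\eta Q[W].
\end{align}
We have $G=\int_0^1G_\tau\,d\tau$, where
$$
G_\tau=\big(df(\varphi+w)-df(\varphi)\big)W,\qquad w=\tau a_1+(1-\tau)a_2-\varphi,
$$
so it suffices to estimate $G_\tau$ uniformly in $\tau$. Since $Q$ is a norm, $Q[w]\le Ks^\kappa$, and $\|w\|_{L^\infty}\lesssim\omega\le1$ by \eqref{X_1}. As $f\in C^2$,
$$
|G_\tau|\lesssim|w||W|,\qquad|G_\tau'|\lesssim|w||W'|+(|w'|+|\varphi'|)|W|.
$$
Lemma \ref{lemma_X} then gives
\begin{align}
\label{G_1}
\gamma\|G_\tau\|_X\lesssim(\gamma\omega+s^\alpha)Q[W].
\end{align}
The second differential $d^2f$ is smooth away from the origin and homogeneous of degree $2\sigma-1\in(0,1)$, so it is H\"older continuous of that order. Thus $G_\tau=d^2f(\varphi)[w,W]+O(|w|^{2\sigma}|W|)$. Where $\varphi\neq0$,
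$$
d^2f(\varphi)[w,W]=2\sigma|\varphi|^{\sigma-1}\big(\Re[\overline\chi w]W+\Re[\overline\chi W]w\big)+c\varphi
$$
with $c$ real-valued. Since $\Im[\overline\chi c\varphi]=0$ and $|\varphi|^{\sigma-1}|\chi|=|\varphi|^{2\sigma-1}$ is bounded,
$$
|\Im[\overline\chi G_\tau]|\lesssim|\Re[\overline\chi w]||W|+|w||\Re[\overline\chi W]|+|w|^{2\sigma}|W|.
$$
This is the cancellation observed in \cite{KaMi2}. With \eqref{X_1} and $g^{1/2}\|W\|\lesssim\gamma Q[W]$, it yields
\begin{align}
\label{G_2}
\gamma g^{1/2}\|\Im[\overline\chi G_\tau]\|\lesssim(\gamma\omega+\gamma^2\omega^{2\sigma})Q[W].
\end{align}
Now \eqref{G} follows from \eqref{equivalence}, \eqref{omega}, \eqref{G_1} and \eqref{G_2}.

\emph{Step 2: the energy estimate.} Apply Lemma \ref{lemma_energy} with $N=L$ and $U(h)=\<Lh,h\>=2\sigma\|\Re[\overline\chi h]\|^2$. Since $g|\<LW,iG\>|\lesssim Q[W]Q[iG]$, we obtain
$$
\frac d{ds}\Big(\frac12\|DW\|^2+gU(W)\Big)\le-\frac gsU(W)+Cg\big(\|\Phi'W\|+Q[iG]\big)Q[W].
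$$
Moreover, $\frac d{ds}\|W\|^2=-2g\<iLW+iG,W\>$ and $\|LW\|^2\lesssim U(W)$. Hence \eqref{Young} gives, for some $C_3>0$,
$$
\frac d{ds}\big(s^{-\sigma}\|W\|^2\big)\le C_3\frac gsU(W)+2gQ[iG]Q[W].
$$
By \eqref{X_2}, \eqref{G} and $g\sim\gamma/s$, the quantity
$$
\widetilde E=\frac12\|DW\|^2+gU(W)+C_3^{-1}s^{-\sigma}\|W\|^2\sim Q[W]^2
$$
therefore satisfies $\frac d{ds}\widetilde E\le Cs^{\eta-1}\widetilde E$. Consequently $\widetilde E(s)\le e^{C/\eta}\widetilde E(\ep)$, which proves the proposition and completes the proof of Theorem \ref{theorem_a}.
\end{proof}

\end{document}
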